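\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\newenvironment{proofclaim}{\par\noindent{\em Proof.}}{\hfill$\diamond$\par\medskip}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{How Long Can Selfish Groups Keep Deviating?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a uniform coloring game, each of $n$ players wants to be in the largest possible group that contains none of her enemies. At each step, up to $k$ players join a common group, provided that all of them gain. This process always stops. Its worst-case duration $L(k,n)$ was known to lie between $\Omega(n^2)$ and $O(n^3)$ for $k=3$. For $k\ge4$ it was known to lie between $n^{\Omega(\ln n)}$ and the number $p_n=e^{\Theta(\sqrt n)}$ of integer partitions of $n$.

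We close both gaps: $L(3,n)=\Theta(n^2)$, and $L(k,n)=e^{\Theta(\sqrt n)}$ for every $k\ge4$. We then study the constant in the exponent. The bound $p_n$ is exponentially too large for every fixed $k$, and we determine the loss to first order: as $n\to\infty$, every limit point of $\ln L(k,n)/\ln p_n$ is $1-\frac{3}{2k}+O(k^{-2}\ln^{10}k)$. In particular, $L(k,n)=p_n^{1-o(1)}$ if and only if $k$ tends to infinity with $n$.
\end{abstract}

\section{Introduction}

Members of a social network who share information within groups face two opposite incentives. A larger group is more valuable, but some people must be kept out of it. When nobody assigns the groups, users sort themselves out by moving, alone or with a few others, whenever they see a better option. The stable outcomes of such a process are a useful prediction only if they are reached in reasonable time.

The \emph{uniform coloring game} is the simplest model of this situation. Any two players are either friends or enemies, no group may contain two enemies, and everyone prefers a larger group. Starting from singletons, coalitions of at most $k$ players make profitable moves until none is left. This paper is about $L(k,n)$, the largest number of moves that $n$ players can make.

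\subsection{Related works and our contributions}

Panagopoulou and Spirakis~\cite{PS} proved polynomial convergence when players move alone. Kleinberg and Ligett~\cite{KL} and Escoffier, Gourv\`es and Monnot~\cite{EGM} allowed coalitions, and used potential functions to obtain polynomial bounds for $k\le3$. The closest work to ours is that of Ducoffe, Mazauric and Chaintreau~\cite{DMC}, developed further with Bermond in~\cite{BCDM}. They view the dynamics as a walk on integer partitions. This gives the exact value of $L(1,n)=L(2,n)$, and the bound $L(k,n)\le p_n$ for all $k$. Their main theorem, proved by nesting cascades of deviations, is that $L(4,n)\ge n^{\Omega(\ln n)}$. We know of no better lower bound for any fixed $k\ge4$.

\textbf{Our contribution:}
We prove $L(4,n)\ge2^{\sqrt{2n/3}-5}$, so that $\ln L(k,n)$ has order exactly $\sqrt n$ for all $k\ge4$. From~\cite{DMC} we borrow the basic move of four players and the idea of keeping a few groups of every size. The new step is to build the destination of each move out of singletons, which are recovered later. The game then runs a binary counter (Section~\ref{sec:four}).

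\medskip
Once the order of the exponent is known, one can ask whether the bound $p_n$ has the right constant as well. Can small coalitions lead the game through $p_n^{1-o(1)}$ different partitions?

\textbf{Our contribution:}
Our main result is that they cannot when $k$ is fixed, and that the fraction of the exponent that is lost is asymptotic to $3/(2k)$ as $k$ grows. The upper bound uses potentials that depend on the rank of a group as well as on its size. The lower bound enumerates, in lexicographic order, a family of partitions that is almost as rich as these potentials allow. We count this family with the product measures of Fristedt~\cite{Fr} (Section~\ref{sec:large}).

\medskip
The remaining case is $k=3$, where the known bounds were $\Omega(n^2)$~\cite{DMC} and $O(n^3)$~\cite{EGM,KL}.

\textbf{Our contribution:}
We prove that the lower bound is tight. Our potential is built from chip-firing on a line~\cite{ALSSTW}, and its analysis uses the least action principle for sandpiles~\cite{FLP} (Section~\ref{sec:three}).

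\section{Coloring games and integer partitions}
\label{sec:model}

\paragraph{Dynamic of the game}
We use the model of~\cite{DMC}. The players are partitioned into groups without enemies, and initially everyone is alone. In a \emph{deviation of size $s$ at level $p$}, a \emph{target} group of size $p-s\ge0$ receives $s\ge1$ players from other groups, the \emph{sources}. All these players must gain, which means that every source has size less than $p$ before the move. A \emph{$k$-deviation} is a deviation of size at most $k$. The maximum length of a sequence of $k$-deviations, over all games with $n$ players, is $L(k,n)$. It is non-decreasing in $k$. A valid sequence stays valid when enemies become friends, so, as in~\cite{DMC}, we assume from now on that there are no enemies.

\paragraph{Integer partitions}
Only the sizes of the groups then matter. They form an integer partition $Q=(q_1\ge q_2\ge\cdots)$ of $|Q|=n$. We write $\lambda_j(Q)$ for the number of parts equal to $j$, and identify $Q$ with its diagram $\{(i,j):1\le j\le q_i\}$. The \emph{cell} $(i,j)$ lies in row $i$ and column $j$. A deviation at level $p$ keeps all parts of size at least $p$ and creates one more part of size $p$. So $Q$ increases lexicographically, and $L(k,n)<p_n$. By the theorem of Hardy and Ramanujan~\cite{HR},
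\[
\ln p_n\sim2\sqrt{\zeta n},\qquad\text{where }\zeta=\pi^2/6 .
\]

For upper bounds, it is enough to consider the following moves.

\begin{definition}
A deviation of size $s$ at level $p$ is \emph{primitive} if $s=1$, or if every source keeps more than $p-s$ players.
\end{definition}

\begin{lemma}\label{lem:primitive}
Every $k$-deviation has the same effect on $Q$ as some non-empty sequence of primitive $k$-deviations.
\end{lemma}

All proofs that are not given in the text are in the Appendix.

\section{Small coalitions: How slow is convergence?}
\label{sec:small}

Table~\ref{tab:results} compares our bounds with the earlier ones. This section establishes its second and third rows.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Known bounds~\cite{BCDM,DMC,EGM,KL} & \multicolumn{2}{c|}{\textbf{This paper}}\\
\hline
$1,2$ & exact value, $\Theta(n^{3/2})$ & \multicolumn{2}{c|}{}\\
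\hline
$3$ & $\Omega(n^2)$, $O(n^3)$ & $\Theta(n^2)$ & Theorem~\ref{thm:three}\\
\hline
$\ge4$ & $n^{\Omega(\ln n)}$, at most $p_n$ & $e^{\Theta(\sqrt n)}$ & Theorem~\ref{thm:four}\\
\hline
large, fixed & $n^{\Omega(\ln n)}$, at most $p_n$ & $p_n^{\,1-3/(2k)+O(k^{-2}\ln^{10}k)}$ & Theorem~\ref{thm:main}\\
\hline
$k(n)\to\infty$ & $n^{\Omega(\ln n)}$, at most $p_n$ & $p_n^{\,1-o(1)}$ & Corollary~\ref{cor:iff}\\
\hline
\end{tabular}
\caption{The growth of $L(k,n)$ as $n\to\infty$.}
\label{tab:results}
\end{table}

\subsection{Tight upper bound for $k=3$}
\label{sec:three}

No deviation of size $2$ is primitive, and the only primitive deviation of size $3$ at level $p$ is
\begin{equation}\label{eq:three}
(p-1,\,p-1,\,p-1,\,p-3)\ \longrightarrow\ (p,\,p-2,\,p-2,\,p-2).
\end{equation}
To \emph{fire} $j\ge1$ is to replace two parts $j$ by $j+1$ and $j-1$. Firing for as long as possible turns $Q$ into a partition $\hat Q$ with distinct parts. One firing turns either side of~\eqref{eq:three} into $(p,p-1,p-2,p-3)$. Hence this deviation leaves $\hat Q$ unchanged, and only moves one of the pending firings from $p-1$ to $p-2$. Pending firings always lie next to parts of $\hat Q$, of which there are fewer than $\sqrt{2n}$. We obtain a quadratic potential by measuring their positions relative to these parts.

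\begin{theorem}\label{thm:three}
$L(3,n)\le15\,n\lceil\sqrt{2n}\,\rceil^2$.
\end{theorem}

Since $L(3,n)=\Omega(n^2)$ by~\cite[Theorem~3]{DMC}, it follows that $L(3,n)=\Theta(n^2)$.

\subsection{Lower bound for $k\ge4$}
\label{sec:four}

We describe long sequences by marking some groups as \emph{tokens}. The \emph{level} of a token is its size, and the \emph{mass} is the sum of all levels. All other players are alone, and form the \emph{reserve}. Tokens of equal level are interchangeable. We use three operations.
\begin{itemize}
\item A singleton of the reserve can be marked as a token of level $1$, and conversely.
\item A token can be \emph{raised} by one level: a player of the reserve joins it. By repeating this, we can \emph{insert} a new token at any level.
\item A \emph{push at $p$} creates a token at level $p$, and lowers some tokens of levels less than $p$ by a total of $s$ levels, where $1\le s\le\min(k,p)$. To do so, insert a target at level $p-s$ (an empty one if $s=p$), and let $s$ players from these tokens join it.
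\end{itemize}
A sequence of operations can be played by $n$ players whenever the mass never exceeds $n$. Each push includes at least one deviation. The \emph{overhead} of a sequence is its maximum mass minus its initial mass. When we say that some tokens are \emph{replaced} by others, all remaining tokens are at their original levels at the end.

\begin{lemma}\label{lem:carry}
Let $k\ge4$ and $j\ge3$. Let $a=b=2$, or let $b=3$ and $3\le a\le\min(j,k)-3$. Suppose that there are $b$ tokens at each of the levels $2,\dots,j-1$, and $a$ further tokens at level $j-1$. Then these $a$ tokens can be replaced by one token at level $j$, using at least $2^{j-3}$ pushes, with overhead at most $j(j+1)/2$.
\end{lemma}

For $a=2$, a push at $j$ sends four tokens from level $j-1$ to level $j-2$. Two recursive calls then turn them into the two tokens that are missing at level $j-1$. Each level thus doubles the length of the sequence.

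\begin{theorem}\label{thm:four}
For all $k\ge4$ and $n\ge24$, we have $L(k,n)\ge2^{\sqrt{2n/3}-5}$. Hence $L(k,n)=e^{\Theta(\sqrt n)}$.
\end{theorem}

\begin{proof}
Let $j=\lfloor\sqrt{2n/3}\rfloor-1\ge3$. Insert the tokens required by Lemma~\ref{lem:carry} for $a=b=2$, whose mass is at most $j(j+1)$, and apply the lemma. The mass never exceeds $3j(j+1)/2\le n$, and there are at least $2^{j-3}$ deviations. The upper bound is $L(k,n)<p_n$.
\end{proof}

\section{Large coalitions: Is the partition bound tight?}
\label{sec:large}

For $k\ge4$, we set
\[
\ell=\lfloor k/2\rfloor+1,\qquad
\underline\theta_k=\liminf_{n\to\infty}\frac{\ln L(k,n)}{\ln p_n},\qquad
\overline\theta_k=\limsup_{n\to\infty}\frac{\ln L(k,n)}{\ln p_n}.
\]

\begin{theorem}\label{thm:main}
For every $k\ge4$, we have $0<\underline\theta_k\le\overline\theta_k\le\sqrt{1-1/\ell}$. As $k\to\infty$,
\[
1-\frac3{2k}-O\Big(\frac{\ln^{10}k}{k^2}\Big)\ \le\ \underline\theta_k\ \le\ \overline\theta_k\ \le\ 1-\frac3{2k}+O\Big(\frac1{k^2}\Big).
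\]
\end{theorem}

As $L(k,n)$ is non-decreasing in $k$, this also settles the case of coalitions whose size grows with $n$, and in particular that of unrestricted coalitions.

\begin{corollary}\label{cor:iff}
Let $k=k(n)$. Then $\ln L(k,n)\sim\pi\sqrt{2n/3}$ if and only if $k(n)\to\infty$.
\end{corollary}

The constant $3/2$ can be explained as follows. To first order, the game can visit as many partitions as there are with all multiplicities below $k$ and all gaps between consecutive parts below $k/2$. These two restrictions remove fractions $1/k$ and $2/k$ from the constant $\zeta$ in $2\sqrt{\zeta n}$.

Both halves of the proof use the functions
\[
f(x)=-\ln(1-e^{-x}),\qquad f_m(x)=\ln\big(1+e^{-x}+\dots+e^{-(m-1)x}\big).
\]
We have $\int_0^\infty f=\zeta$, and $f_m(x)=f(x)-f(mx)$ for $x>0$. The region under the graph of $f$ is $\K=\{(x,y)\in[0,\infty)^2:e^{-x}+e^{-y}>1\}$, which is symmetric in $x$ and $y$. It is the limit shape of a random integer partition~\cite{Ve}.

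\subsection{Upper bound}

Let a deviation at level $p$ turn $Q$ into $Q'$, and let $Q$ have $i_0-1$ parts of size at least $p$. The first $i_0-1$ rows do not change, and row $i_0$ grows to length $p$. We call the new cell $(i_0,p)$ the \emph{pivot}. Every \emph{lost} cell $(i,j)\in Q\setminus Q'$ has $i>i_0$ and $j<p$. We look for exponential weights under which the pivot pays for all the lost cells. Define
\[
\K_k=\{(x,y)\in[0,\infty)^2:\ y<f_k(x)\text{ and }x<f_\ell(y)\}\subseteq\K .
\]

\begin{lemma}\label{lem:pivot}
In a primitive $k$-deviation, each column loses at most $k-1$ cells, and each row at most $\ell-1$. Consequently, for all $(x,y)\in[0,\infty)^2\setminus\K_k$,
\[
\sum_{(i,j)\in Q\setminus Q'}e^{-x(i-i_0)-y(p-j)}\le1 .
\]
\end{lemma}

A single choice of $(x,y)$ would give a poor bound. We cut the diagram into strips of columns, and use a different point of the boundary of $\K_k$ in each strip. The contributions of the strips add up to the area $|\K_k|$.

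\begin{lemma}\label{lem:upper}
For fixed $k\ge4$, we have $\ln L(k,n)\le2\sqrt{|\K_k|\,n}+O(n^{1/3}\ln n)$.
\end{lemma}

\begin{lemma}\label{lem:area}
We have $|\K_k|\le\zeta(1-1/\ell)$ and $|\K_k|=\zeta(1-1/k-1/\ell)+O(e^{-k/6})$.
\end{lemma}

\subsection{Matching lower bound}
\label{sec:lower}

In this subsection and in its proofs, $k$ exceeds a suitable absolute constant. We set
\[
\kappa=\lceil\log_2k\rceil,\qquad\Delta=4\kappa^{10},\qquad D=\lfloor k/2\rfloor-3,\qquad G=D-\Delta-\kappa .
\]
Lemma~\ref{lem:carry} needs a few tokens at every level. We can afford this only at low levels. We therefore fix an integer $A>k$, and keep a \emph{base} of three tokens at each of the levels $2,\dots,A$. Above the base, a much sparser structure is enough.

\begin{definition}
A \emph{ladder} consists of tokens, its \emph{rungs}, at levels $\Delta,2\Delta,\dots,i\Delta$ for some $i\ge0$. It \emph{supports} the levels $x\ge2$ with $i\Delta\le x\le i\Delta+D$.
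\end{definition}

\begin{lemma}\label{lem:merge}
Suppose that the base is present, together with a ladder of mass $M$ that supports $x$. Then two further tokens at level $x$ can be replaced by one at level $x+1$, with overhead at most $x+1+M+k^2$.
\end{lemma}

We call this a \emph{merge}. Even a ladder is too heavy to be kept permanently, so we extend it when we work upwards and dismantle it when we work downwards. For $x\ge A$, let $R_x$ be the shortest ladder that supports $x$. The \emph{head} $H(x,N)$ consists of $R_x$ and of $N$ \emph{loose} tokens at level $x$.

\begin{lemma}\label{lem:head}
Suppose that the base is present. Let $x\ge A$ and $1\le N\le k$.
\begin{itemize}
\item[] \emph{(Up)} $H(x,N)$ can be replaced by $H(x+1,\lceil N/2\rceil)$.
\item[] \emph{(Down)} If $0\le g\le\min(G,x-A)$ and $N(g+\kappa)\le k$, then $H(x,N)$ can be replaced by $H(x-g,1)$ together with one token at level $x+1$.
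\end{itemize}
During either move, the mass is at most $2x^2/\Delta+3kx$ plus the initial mass of the tokens outside $H(x,N)$.
\end{lemma}

The condition $N(g+\kappa)\le k$ allows many equal parts or a long gap, but not both at the same place. This suits a typical partition, whose small parts are often repeated and whose large parts are far apart. Let $T$ be an integer that is large in terms of $k$, and set
\[
\alpha=\frac{\kappa^4}{k},\quad\beta=f(\alpha),\quad A=\lfloor\alpha T\rfloor,\quad B=\lfloor\beta T\rfloor+\kappa+1,\quad\mu=\kappa^2,\quad\nu=\Big\lfloor\frac{k}{8\kappa^2}\Big\rfloor .
\]
Note that $\alpha<1<\beta\le\kappa$. We always cut an interval into blocks from the bottom up, and discard a last incomplete block.

\begin{definition}
A \emph{pattern} is a partition, of any integer, whose parts lie in the following four zones and satisfy the stated conditions.
\begin{itemize}
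\item[I.] The sizes $j$ with $k<j<A$. Each occurs at most $k-4$ times.
\item[II.] The blocks of $\mu$ consecutive sizes cut from $(A,T]$. Each block contains at least one part, and each size occurs at most $\nu$ times.
\item[III.] The blocks of $\nu$ consecutive sizes cut from $(T+\kappa,\beta T]$. Each block contains at least one part, and each size occurs at most $\mu$ times.
\item[IV.] The sizes $j\ge B$. The parts here are $q_1>\dots>q_{A+1}=B$, with $q_i-q_{i+1}\le G$ for $i\le A$.
\end{itemize}
\end{definition}

We represent a pattern $Q$ by the configuration $C(Q)$ that consists of the base, the head $H(A,1)$, and one token for each part of $Q$. To pass to a larger pattern, the head climbs to the highest level at which the two differ, absorbing the old parts on its way. It writes the new parts as it comes back down. The absorbed parts supply the players for the ladder.

\begin{lemma}\label{lem:chain}
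Let $Q,Q'$ be patterns, with $Q'$ lexicographically larger than $Q$. Then $C(Q)$ can be turned into $C(Q')$ while the mass stays at most $\max(|Q|,|Q'|)+3A^2$.
\end{lemma}

So one sequence of deviations visits $C(Q)$ for all patterns with $|Q|\le n-3A^2$. Counting them gives the last ingredient.

\begin{lemma}\label{lem:count}
$\displaystyle\liminf_{n\to\infty}\frac{\ln L(k,n)}{2\sqrt n}\ge\sqrt{\zeta(1-3/k)}-O(k^{-2}\ln^{10}k)$.
\end{lemma}

\begin{proof}~[Theorem~\ref{thm:main}]
Theorem~\ref{thm:four} gives $\underline\theta_k>0$. Lemma~\ref{lem:upper} gives $\overline\theta_k\le\sqrt{|\K_k|/\zeta}$. Both upper bounds now follow from Lemma~\ref{lem:area}, since $1/\ell=2/k+O(k^{-2})$. Lemma~\ref{lem:count} gives the asymptotic lower bound.
\end{proof}

We do not determine the exact exponent for an individual value of $k$, nor do we prove that $\underline\theta_k=\overline\theta_k$. For $k=4$, the explicit bounds above place $\ln L(4,n)/\sqrt n$ between $0.56$ and $2.10$ for large $n$.

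\section{Appendix}

\subsection{Appendix 1: proofs of Sections~\ref{sec:model} and~\ref{sec:small}}

\begin{proof}~[Lemma~\ref{lem:primitive}]
We use induction on the size $s$. If a deviation at level $p$ is not primitive, then $s\ge2$ and some source goes from a size $y$ to a size $y'\le p-s$.

If $y\le p-s$, one of the players leaving this source can first join the target alone. The other $s-1$ players then follow, in a deviation at level $p$.

If $y>p-s$, we use this source as the target. It receives $p-s-y'$ players from the former target, and $s-(y-y')$ players from the other sources as before. This is a deviation at level $p$, of size $p-y<s$, and it produces the same integer partition.

In both cases the induction hypothesis applies to the new deviations.
\end{proof}

\begin{proof}~[Theorem~\ref{thm:three}]
For a partition $Q$ of $n$ and $j\ge0$, let $h_j=\sum_i\max(q_i-j,0)$. For $j\ge1$, the number of parts of size at least $j$ is $c_j=h_{j-1}-h_j$, and $\lambda_j=h_{j-1}-2h_j+h_{j+1}$. Firing $j$ adds $1$ to $h_j$ and changes no other coordinate of $h$. So any sequence of firings ends, and a maximal one ends in a partition $\hat Q$ with distinct parts. We put a hat on the quantities attached to $\hat Q$. Let $o_j=\hat h_j-h_j\ge0$ be the number of times that $j$ is fired; note that $o_0=0$. The following claim is standard, and its first part is the least action principle.

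\begin{claim}\label{cl:least}
(a) If an integer sequence $g\ge h$ satisfies $g_{j-1}-2g_j+g_{j+1}\le1$ for all $j\ge1$, then $g\ge\hat h$. In particular, $\hat Q$ does not depend on the order of the firings.

(b) If $o_j>0$, then $\hat\lambda_j+\hat\lambda_{j+1}\ge1$.
\end{claim}

\begin{proofclaim}
(a) If $h\le g$ and $h_j=g_j$, then $\lambda_j\le1$, so $j$ cannot be fired. Hence firings preserve $h\le g$. For uniqueness, take $g$ to be the outcome of another maximal sequence.

(b) After $j$ has been fired, some part lies in $\{j,j+1\}$. This remains true, because firing either of these two sizes creates a part of the other size.
\end{proofclaim}

Let $\rho=\lceil\sqrt{2n}\,\rceil$, so that $\hat Q$ has fewer than $\rho$ parts. Define
\[
\omega_j=2\rho-\hat c_j-\hat c_{j+1}\in[1,2\rho],\qquad
\Psi=\sum_{j\ge1}o_j\omega_j,\qquad\Gamma=\sum_{j\ge1}\hat c_j^{\,2}.
\]
By Claim~\ref{cl:least}(b), at most $2\rho$ of the $o_j$ are non-zero, and each is at most $n$. So $\Psi\le4\rho^2n$. Also $\Gamma\le\rho n$. Thus $\Phi=\Psi+11\rho\,\Gamma$ is an integer in $[0,15\rho^2n]$. By Lemma~\ref{lem:primitive}, it suffices to prove that every primitive $3$-deviation $Q\to Q'$ decreases $\Phi$. Primes refer to $Q'$.

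\emph{Case 1: the deviation is~\eqref{eq:three}.} Firing $p-1$ in $Q$ and firing $p-2$ in $Q'$ give the same partition. Hence $\hat Q'=\hat Q$, and $o'$ is obtained from $o$ by moving one unit from $p-1$ to $p-2$. As $o'_{p-2}>0$, Claim~\ref{cl:least}(b) gives
\[
\Phi'-\Phi=\omega_{p-2}-\omega_{p-1}=-\hat\lambda_{p-2}-\hat\lambda_{p-1}\le-1 .
\]

\emph{Case 2: the deviation has size $1$.} Then $h\le h'\le h+1$ and $h'\ne h$. By Claim~\ref{cl:least}(a), $\hat h\le\hat h'\le\hat h+1$. If $\hat h'=\hat h$, then $\omega$ and $\Gamma$ are unchanged, while $o'\le o$ and $o'\ne o$. So $\Phi$ decreases.

Otherwise, let $I=[x,y]$ range over the maximal intervals on which $\hat h'>\hat h$. We have $x\ge1$, $\hat c'_x=\hat c_x-1$ and $\hat c'_{y+1}=\hat c_{y+1}+1$. All these indices are distinct, and $\hat c$ changes nowhere else. If $\hat Q$ has $d_I=\hat c_x-\hat c_{y+1}$ parts in $I$, then $\hat Q'$ has $d_I-2$, so $d_I\ge2$. With $d=\sum_Id_I$, we get
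\[
\Gamma-\Gamma'=\sum_I(2d_I-2)\ge d .
\]
Moreover,
\[
\Psi'-\Psi=\sum_{j\ge1}(o'_j-o_j)\,\omega'_j+\sum_I\big[(o_{x-1}-o_y)+(o_x-o_{y+1})\big].
\]
A term of the first sum is at most $2\rho$. It is positive only if $j$ lies in some $I$ and $o'_j>0$. By Claim~\ref{cl:least}(b), $I$ contains at most $2(d_I-2)+1$ such indices. So the first sum is at most $4\rho d$.

For the second sum, note that $o_j-o_{j+1}=\hat c_{j+1}-c_{j+1}\le\rho$, and that this difference is positive only if $o_j>0$. By Claim~\ref{cl:least}(b), at most $2d_I+2\le3d_I$ indices $j\in[x-1,y]$ have $o_j>0$. By telescoping, each of $o_{x-1}-o_y$ and $o_x-o_{y+1}$ is at most $3\rho d_I$. So the second sum is at most $6\rho d$.

Altogether, $\Phi'-\Phi\le10\rho d-11\rho d<0$.
\end{proof}

\begin{proof}~[Lemma~\ref{lem:carry}]
We use induction on $j$. If $j=3$, then $a=2$. Push at $3$, lowering both tokens to level $1$, and return them to the reserve.

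Let $j\ge4$. In both cases of the statement, $a+b\le\min(j,k)$. Push at $j$, lowering $a+b$ tokens from level $j-1$ to level $j-2$. Split them into $b$ batches as follows. If $a=2$, take two pairs. If $a\ge3$, then $6\le a+3\le3(a-1)$, so we can take three batches of sizes between $2$ and $a-1$; note that $a-1\le\min(j-1,k)-3$. The $b$ tokens at each of the levels $2,\dots,j-2$ are still present. By induction, we can replace the batches, one after another, by one token each at level $j-1$. This restores the $b$ tokens of that level.

There are at least $2\cdot2^{j-4}$ pushes. The first push adds at most $j$ to the mass. A completed recursive call changes the mass by at most $(j-1)-2(j-2)\le0$. So the overhead is at most $j+j(j-1)/2$.
\end{proof}

\subsection{Appendix 2: proofs of the upper bound in Section~\ref{sec:large}}

\begin{proof}~[Lemma~\ref{lem:pivot}]
A deviation of size $1$ loses one cell, so let the size be $s\ge2$. Let $r_j$ be the number of sources whose size drops from at least $j$ to less than $j$. Then $\sum_jr_j=s\le k$. By primitivity, $r_j>0$ implies $p-s<j<p$, and then the target adds one cell to column $j$. So column $j$ loses $\max(r_j-1,0)\le k-1$ cells. Only columns with $r_j\ge2$ lose cells, and there are at most $\lfloor k/2\rfloor=\ell-1$ of them. This proves the bound for rows.

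Let $v=e^{-x}$ and $u=e^{-y}$. If $y\ge f_k(x)$, then $u(v+\dots+v^{k-1})\le1-u$. Summing column by column bounds the sum in the statement by $\frac{u}{1-u}(v+\dots+v^{k-1})\le1$. If $x\ge f_\ell(y)$, summing row by row bounds it by $\frac{v}{1-v}(u+\dots+u^{\ell-1})\le1$.
\end{proof}

\begin{proof}~[Lemma~\ref{lem:upper}]
Let $\varphi(x)=\min\{y\ge0:(x,y)\notin\K_k\}$. This function is non-increasing, with $\varphi(0)\le\ln k$ and $\int_0^\infty\varphi=|\K_k|$.

Let $n\ge4$. By Lemma~\ref{lem:primitive}, it suffices to bound the number of terms in a sequence of partitions linked by primitive $k$-deviations. These terms are distinct. Let $b=\lceil n^{1/3}\rceil$. For $0\le r<b$, \emph{strip $r$} is the interval of sizes $(rb,(r+1)b]$. The \emph{profile} of a partition consists of its list of parts larger than $b^2$, and of the number $d_r$ of its parts in each strip $r$. At most $b$ parts exceed $b^2$, so there are at most $(n+1)^{2b}$ profiles.

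\begin{claim}\label{cl:strip}
Fix a profile, a strip $r$, and a list of parts larger than $(r+1)b$. Among the terms with this profile and this list, the list of parts in strip $r$ takes at most $3n^2e^{b\varphi(x)+xd_r}$ values, for every $x\ge0$.
\end{claim}

\begin{proofclaim}
Let the fixed list have $m$ parts. Set $v=e^{-x}$ and $u=(1-1/n)e^{-\varphi(x)}$. Give the cell $(m+i,rb+j)$ the weight $v^iu^{-j}$ if $i\ge1$ and $1\le j\le b$. All other cells have weight $0$. The weight of a partition of $n$ is at most $nu^{-b}\le2ne^{b\varphi(x)}$.

The parts larger than $(r+1)b$ form a list that increases lexicographically with each deviation at a level above $(r+1)b$, and is unchanged by the other deviations. So the terms with the fixed list are consecutive, and the deviations between them have levels at most $(r+1)b$. A deviation at a level at most $rb$ does not change the weight. For a deviation at a level in strip $r$, the pivot has some weight $w>0$. Every lost cell lies at least one column to its left. By Lemma~\ref{lem:pivot} with $y=\varphi(x)$, the lost cells weigh at most $(1-1/n)w$ in total. So the weight increases by at least $w/n$.

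Now take two terms as in the statement that differ in strip $r$. They differ in one of the rows $m+1,\dots,m+d_r$. Consider the first deviation after the earlier term that changes one of these rows. Its pivot lies in one of them, and in a column of strip $r$, because these rows are longer than $rb$. This pivot weighs at least $v^{d_r}$. Hence the weights of the two terms differ by at least $v^{d_r}/n$. There are therefore at most $1+2n^2e^{b\varphi(x)}v^{-d_r}$ values.
\end{proofclaim}

Fix $t>0$, and apply Claim~\ref{cl:strip} to $r=b-1,\dots,0$ in turn, with $x=trb$. We have
\[
\sum_rtrb\,d_r\le tn\qquad\text{and}\qquad\sum_rb\,\varphi(trb)\le b\ln k+|\K_k|/t .
\]
So the number of terms is at most $(n+1)^{2b}(3kn^2)^b\exp(tn+|\K_k|/t)$. Take $t=\sqrt{|\K_k|/n}$.
\end{proof}

\begin{proof}~[Lemma~\ref{lem:area}]
We have $\K_k=\K\setminus(U\cup V)$, where $U=\{(x,y)\in\K:y\ge f_k(x)\}$ and $V=\{(x,y)\in\K:x\ge f_\ell(y)\}$. Here $|\K|=\zeta$, $|U|=\int_0^\infty f(kx)\,dx=\zeta/k$, and by symmetry $|V|=\zeta/\ell$. This gives the first bound. A point of $U$ with $x<1/3$ has $y\ge\ln(1+e^{-1/3})>1/3$. Therefore
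\[
|U\cap V|\le\int_{1/3}^\infty f(kx)\,dx+\int_{1/3}^\infty f(\ell y)\,dy=O(e^{-k/6}),
\]
which gives the second.
\end{proof}

\subsection{Appendix 3: proofs of the lower bound in Section~\ref{sec:large}}

\begin{proof}~[Lemma~\ref{lem:merge}]
We use induction on $x$. If $x\le k$, apply Lemma~\ref{lem:carry} with the base, $a=2$ and $j=x+1$. The overhead is at most $k^2$.

If $x>k$, the ladder is not empty. Let $y$ be the level of its top rung. Push at $x+1$, lowering the two given tokens to $y-2$ and the top rung to $y-1$. This is allowed, since the total lowering is $2(x-y+2)+1\le2D+5\le k<x$. The rest of the ladder has mass $M-y$, and supports both $y-2$ and $y-1$. By induction, we merge the two tokens at level $y-2$, and then merge the result with the token at level $y-1$. This restores the rung at level $y$.

The push adds at most $x+1$ to the mass. Each recursive merge has overhead at most $y+(M-y)+k^2$, and does not increase the mass once it is completed.
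\end{proof}

\begin{proof}~[Lemma~\ref{lem:head}]
The top rung of $R_x$ lies in $[x-D,x-D+\Delta)$. Hence $R_x$ has mass at most $x^2/\Delta$, and $R_{x+1}$ is $R_x$ with at most one more rung. By a \emph{round} we mean that the loose tokens, which are all at one level, are merged in pairs, and that a remaining one is raised by one level.

For (Up), perform one round, and insert the new rung if there is one.

For (Down), let $x'=x-g$ and $z=x'-\kappa$. Push at $x+1$, lowering the $N$ loose tokens to level $z$. The total lowering is $N(g+\kappa)\le k<x$. Since $g\le G$, all rungs of $R_x$ lie below $x-D+\Delta\le z$. At most $g$ of them are not in $R_{x'}$. Raise these to level $z$ and declare them loose. There are now at most $N+g\le k\le2^\kappa$ loose tokens. The ladder $R_{x'}$ supports every level in $[z,x']$, so $\kappa$ rounds leave a single loose token, at level $x'$.

In both moves the ladder has mass at most $x^2/\Delta$, apart from one new rung in (Up). There are at most $k$ loose tokens and one new rung or token, all at levels at most $x+1$. A merge has overhead at most $x+1+x^2/\Delta+k^2$. The total is at most $2x^2/\Delta+(k+2)(x+1)+k^2\le2x^2/\Delta+3kx$.
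\end{proof}

\begin{proof}~[Lemma~\ref{lem:chain}]
Let $p$ be the largest size with $\lambda_p(Q)\ne\lambda_p(Q')$. Then $\lambda_p(Q)<\lambda_p(Q')$, so $p$ lies in one of the four zones. We proceed in three phases.

\emph{Phase 1: clearing zone I.} Insert a token at level $k+1$. For $j=k+1,\dots,\min(p,A)-1$, replace this token and the tokens of $Q$ at level $j$ by one token at level $j+1$. There are at most $k-3$ tokens to replace, so Lemma~\ref{lem:carry} applies; a single token is simply raised. If $p<A$, we have removed all parts of $Q$ below $p$ and added a part $p$, and we finish by inserting the missing parts of $Q'$. Otherwise $p>A$. We then declare the new token at level $A$ loose, so that the head is $H(A,2)$.

\emph{Phase 2: going up.} Apply (Up) until the head is at level $p-1$. On reaching a level, declare the tokens of $Q$ at that level loose. The numbers of loose tokens satisfy $N_A=2$ and $N_{x+1}=\lceil N_x/2\rceil+\lambda_{x+1}(Q)$. Zones III and IV are each preceded by $\kappa$ empty levels, which bring this number down to $1$. So $N_x\le2\nu\le k$ throughout, and $N_{p-1}$ is bounded as in the table below.

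Define the \emph{gap} of a part $y>A$ of $Q'$ to be $y-y'$, where $y'$ is the next part in the list of $Q'$ if that part exceeds $A$, and $y'=A+1$ otherwise. Since every block contains a part, the gaps are also bounded as in the table. Indeed, the lowest parts of zones III and IV have gaps at most $\nu+\kappa+2\mu\le2\nu$ and $2\nu+\kappa+1\le G$.
\begin{center}
\begin{tabular}{l|ccc}
zone & II & III & IV\\
\hline
bound on $N_{p-1}$ if $p$ is in the zone & $2\nu$ & $2\mu$ & $2$\\
bound on the gap of a part in the zone & $2\mu$ & $2\nu$ & $G$
\end{tabular}
\end{center}
In each column, the two bounds $N$ and $g$ satisfy $g\le G$ and $N(g+\kappa)\le k$, because $6\mu\nu\le k$ and $2(G+\kappa)\le k$.

\emph{Phase 3: going down.} Let $p=y_1\ge\dots\ge y_r$ be the parts of $Q'$ that exceed $A$ and are still missing, and let $y_{r+1}=A+1$. For $i=1,\dots,r$, apply (Down) with $x=y_i-1$ and $g=y_i-y_{i+1}$. Here $N=N_{p-1}$ for $i=1$, and $N=1$ afterwards, so the table shows that each move is allowed. The head ends as $H(A,1)$. Inserting the parts of $Q'$ in zone~I gives $C(Q')$.

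\emph{The mass.} Let $W=\max(|Q|,|Q'|)$. Implied constants may depend on $k$. The base has mass $\frac32A^2+O(T)$. In Phase 1 and during the final insertions, the mass is at most $W+(\frac32+\frac1\Delta+\frac12)A^2+O(T)$, by Lemma~\ref{lem:carry}.

Now consider a move of the head from level $x$. The tokens outside the head are the base and some parts larger than $x$ of one pattern, namely $Q$ in Phase 2 and $Q'$ in Phase 3. All parts of a pattern are at most $B+AG\le\kappa^4T$. So $x_*=\min(x,T)$ satisfies $x\le\kappa^4x_*$, and $2x^2/\Delta\le x_*^2/(2\mu)$. Each block $(y,y+\mu]$ of zone II contains a part larger than $y\ge\frac1\mu\int_{y-\mu}^yz\,dz$. Summing over the blocks contained in $(A,x_*]$, we see that the parts of size at most $x$ of any pattern add up to at least
\begin{equation}\label{eq:low}
\frac{(x_*-2\mu)^2-A^2}{2\mu}\ \ge\ \frac{2x^2}{\Delta}-\frac{A^2}2-2T .
\end{equation}
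By Lemma~\ref{lem:head}, the mass during the move is therefore at most $W+2A^2+O(T)$.

Both bounds are less than $W+3A^2$ when $T$ is large.
\end{proof}

\begin{proof}~[Lemma~\ref{lem:count}]
The configurations $C(Q)$ have no token at level $1$, so distinct patterns give distinct partitions of $n$. Each $C(Q)$ has mass at most $|Q|+3A^2$ and can be built from singletons by insertions. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:chain}
L(k,n)+1\ \ge\ \#\{\text{patterns }Q:\ |Q|\le n-3A^2\}.
\end{equation}
We fix $k$ and let $T\to\infty$. Let $Z=\sum_Qe^{-|Q|/T}$, where the sum is over all patterns.

\begin{claim}\label{cl:Z}
We have $\liminf_{T\to\infty}T^{-1}\ln Z\ge\sigma$, where
\[
\sigma=\zeta\Big(1-\frac1{k-3}-\frac1G\Big)-\frac{\alpha^2}2-\frac{2\beta}{k^3}=\zeta\Big(1-\frac3k\Big)-O\Big(\frac{\kappa^{10}}{k^2}\Big).
\]
\end{claim}

\begin{proofclaim}
A pattern is given by independent choices: a multiplicity for each size of zone I, the content of each block, and the differences $g_i=q_i-q_{i+1}\in[1,G]$ of zone IV. The parts of zone IV add up to $(A+1)B+\sum_{i=1}^Aig_i$. So $Z$ is a product. The contributions of zones I and IV to $T^{-1}\ln Z$ are Riemann sums, which converge respectively to
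\[
\int_0^\alpha f_{k-3}\ \ge\ \int_0^\alpha f-\frac\zeta{k-3}
\qquad\text{and}\qquad
\int_0^\alpha f_G-\alpha\beta-\frac{\alpha^2}2\ \ge\ \int_\beta^\infty f-\frac\zeta G-\frac{\alpha^2}2 .
\]
The last inequality uses $\int_0^\alpha f-\alpha\beta=\int_\beta^\infty f$, which expresses the symmetry of $\K$.

A block $J$ contributes the factor $(1-\varepsilon_J)\exp\sum_{j\in J}f(j/T)$ to $Z$. Here $\varepsilon_J$ is the probability that independent geometric variables $\lambda_j$, with $\Pr[\lambda_j\ge i]=e^{-ij/T}$, violate the conditions on $J$. In zones II and III, respectively,
\[
\varepsilon_J\le\mu e^{-\alpha\nu}+(1-e^{-1})^\mu
\qquad\text{and}\qquad
\varepsilon_J\le\nu e^{-\mu}+(1-e^{-\beta})^\nu=\nu e^{-\mu}+e^{-\alpha\nu}.
\]
Since $\mu=\kappa^2$ and $\alpha\nu\ge\kappa^2/9$, both bounds are at most $k^{-3}$. There are at most $\beta T$ blocks, and they cover all but a bounded number of sizes in $(\alpha T,\beta T]$. So they contribute at least $\int_\alpha^\beta f-2\beta k^{-3}-o(1)$ to $T^{-1}\ln Z$. Adding the three contributions proves the claim.
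\end{proofclaim}

Draw a pattern $Q$ with probability $e^{-|Q|/T}/Z$. The choices listed above are then independent. So $|Q|-(A+1)B$ is a sum of $O_k(T)$ independent terms, each of size $O_k(T)$, and the variance of $|Q|$ is $O_k(T^3)$. Within each zone, the mean of the term at position $j$, divided by $T$, is a continuous function of $j/T$ up to an error $O_k(1/T)$. By convergence of Riemann sums, $\mathbb E|Q|/T^2$ tends to a limit $m$ that depends only on $k$. The left-hand side of~\eqref{eq:low}, with $x=T$, shows that $m\ge(1-\alpha^2)/(2\mu)\ge1/(3\kappa^2)$.

By Chebyshev's inequality, $|Q|=(m+o(1))T^2$ with probability at least $1/2$. Each such pattern has probability $e^{-(m+o(1))T}/Z$. By Claim~\ref{cl:Z}, their number is at least
\[
\exp\big((\sigma+m-o(1))T\big)\ \ge\ \exp\big((2\sqrt{\sigma m}-o(1))T\big).
\]
Given $n$, take $T=\big\lfloor\sqrt{n/(m+4\alpha^2)}\big\rfloor$. For large $n$, all these patterns satisfy $|Q|\le n-3A^2$. Hence~\eqref{eq:chain} gives
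\[
\liminf_{n\to\infty}\frac{\ln L(k,n)}{2\sqrt n}\ \ge\ \sqrt{\frac{\sigma}{1+4\alpha^2/m}} .
\]
Finally $4\alpha^2/m\le12\kappa^{10}/k^2$, and the lemma follows from the value of $\sigma$.
\end{proof}

\end{document}
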